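# Approximating Minimum-Time Paths through Flows and Anisotropic Regions in Every Fixed Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a point moving through a polyhedral domain in which each region has its own convex set of admissible velocities. Polynomial approximation schemes for the minimum travel time were known in the plane. We give one in every fixed dimension. Its running time is polynomial in the input length, in $1/\varepsilon$, and in the ratio between the fastest and the slowest direction within a single region. Already in dimension three, near-optimal paths may need exponentially many segments, so the path is returned in compressed form. The scheme extends to reset-free linear hybrid automata, for which we show that the exact problem is undecidable.

## 1 Introduction

A vehicle in moving water or air does not travel equally fast in all directions. A common model divides space into convex polyhedral regions and attaches to each a convex set $V$ of velocities, so that trajectories satisfy $\dot x\in V$ in that region. In the *flow path problem* [13], $V$ is a ball centred at the velocity of the current. When $V$ is an arbitrary convex body around the origin, the regions are called *anisotropic* [8]. Both models are hybrid automata whose transitions leave the variables unchanged.

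The basic task is to find the minimum travel time between two points. In dimension three this is NP-hard even with a single constant speed [6], so one asks for a $(1+\varepsilon)$-approximation. Polynomial schemes exist in the plane [8]. We know of none in dimension three or higher, where a new difficulty appears: a trajectory can gain time by winding around an edge. Every good path may then have exponentially many segments (Example 1).

We give a polynomial scheme in every fixed dimension. Our starting point is the reach-while-avoiding procedure of Benerecetti, Faella and Minopoli [4]. It is an iteration over convex polyhedra, and it terminates because repeated uses of a convex piece can be pruned from a derivation. We follow this pattern, but in our setting repeated visits may be useful and cannot simply be removed. We show instead that all the small excursions from a convex face can be replaced by $d+1$ of them, suitably magnified. This bounds the logarithm of the number of segments by a polynomial. We then divide the pairs of points into polynomially many convex classes on which travel time is nearly constant, and run a doubling iteration on these classes.

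**Related work.** Reif and Sun [13] proved the flow path problem PSPACE-hard in dimension three, and gave exact and approximate algorithms in the plane. The closest result to ours is the planar scheme of Cheng, Na, Vigneron and Wang [8]. It is polynomial in the number of regions, in $1/\varepsilon$, and in the ratio between the largest and smallest speed in the whole domain.

Velocity sets that are balls centred at the origin give the weighted region problem [10]. For this isotropic case in dimension three, the scheme of Aleksandrov et al. [1] depends on the aspect ratios of the tetrahedra, and that of Cheng et al. [7] is polynomial when the skinny tetrahedra are scattered. The authors of [1] name three-dimensional flows as a further target for their discretization. Our concern is this direction-dependent case.

Several of our tools are borrowed. Straightening trajectories in convex sets goes back to Wong-Toi [16], and reducing constant-rate modes to a linear program is used in [2]. Lipschitz vector fields tangent to a stratification come from Mostowski [11], and we build them using regular directions, as in [15], and McShane's extension formula [9]. Geometrically spaced thresholds appear in [12], and the doubling recursion is Savitch's [14].

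Section 2 defines the model, and Section 3 presents the scheme. Section 4 treats currents of arbitrary strength and the exact problem. Section 5 concludes.

## 2 Reset-Free Linear Hybrid Automata

A *polyhedron* is a subset of $\mathbb R^d$ defined by finitely many constraints $f\ge0$, with $f$ affine, nonconstant and with integer coefficients. We write $\|\cdot\|$ for the Euclidean norm. A *cost function* is a convex, positively homogeneous function on $\mathbb R^d$. If $V$ is compact and convex with the origin in its interior, the time needed for a displacement $v$ with velocities in $V$ is the cost function $\min\{\tau\ge0 : v\in\tau V\}$.

An *automaton* $\mathcal A$ consists of the following:

- A set of $Q$ *locations*, each with a bounded polyhedron $\mathit{Inv}(\ell)$, its *invariant*.
- A set of *edges* $(\ell,G,\ell')$, where the *guard* $G$ is a polyhedron.
- For each location, a cost function $F_\ell$ and a rational $w_\ell>0$ such that
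$$w_\ell\|v\|\le F_\ell(v)\le\rho\, w_\ell\|v\| .\tag{1}$$

The rational $\rho\ge1$ is the *anisotropy*. It does not restrict the ratio between speeds in different locations. We assume that $F_\ell$ can be evaluated within a factor $1+\delta$ in time polynomial in the input length and $1/\delta$. This holds for velocity sets that are polytopes or balls. For a vehicle of speed $b$ in a current $f$ with $\|f\|<b$, the anisotropy is $(b+\|f\|)/(b-\|f\|)$, up to rounding.

Let $L\ge d$ be the bit length of the whole input, and let $\mathcal H$ be the set of functions occurring in invariants and guards. We also view these functions as hyperplanes. We choose the time unit so that $\min_\ell w_\ell=1$, and put $W=\rho\max_\ell w_\ell$. Then
$$\|v\|\le F_\ell(v)\le W\|v\|,\qquad \log W=O(L).\tag{2}$$

### 2.1 Semantics

**Runs.** A *state* is a pair $(\ell,x)$ with $x\in\mathit{Inv}(\ell)$. There is a *step* from $(\ell,x)$ to the state $(\ell',y)$ if $y\in\mathit{Inv}(\ell)$ and either $\ell'=\ell$ or $y\in G$ for some edge $(\ell,G,\ell')$. Its cost is $F_\ell(y-x)$. A step with $x=y$ is a *switch*. A *run* is a finite sequence of consecutive steps, and its cost is the sum of their costs. The *points* of a run are those of its states.

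**Minimum-time problem.** Given rational states $(\ell_s,s)$ and $(\ell_t,t)$ with $s\ne t$, let $\mathit{opt}$ be the infimum of the costs of the runs from the first to the second.

**Lemma 1.** *If $\mathit{opt}<\infty$, then $2^{-\mathrm{poly}(L)}\le\mathit{opt}\le2^{\mathrm{poly}(L)}$.*

*Proof.* By (2), $\mathit{opt}\ge\|s-t\|$. As invariants are convex, the part of a run between its first entry into a location and its last exit can be replaced by one segment. So some run has at most $Q$ steps, each costing at most $W$ times the diameter of an invariant. ∎

**Domains.** A *domain* is a finite family of bounded polyhedra $P_i$ with velocity sets $V_i$. A *trajectory* is a Lipschitz curve $\gamma$ such that, at almost every time, $\gamma\in P_i$ and $\dot\gamma\in V_i$ for some $i$. We represent a domain by one location per polyhedron and unguarded edges between all locations. Every run is then a trajectory. Allowing infinitely many changes of region gains nothing.

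**Lemma 2.** *If a trajectory leads from $s$ to $t$ in time $T$, then $\mathit{opt}\le T$.*

*Proof.* Fix $\eta>0$, and let $E_i$ be the set of times with $\gamma\in P_i$ and $\dot\gamma\in V_i$. Almost every time $\sigma$ belongs to some $E_i$ and is a density point of it. For such $\sigma$ there are arbitrarily short intervals $[\sigma,\sigma']$ with $\sigma'\in E_i$ and
$$F_i(\gamma(\sigma')-\gamma(\sigma))\le(1+\eta)(\sigma'-\sigma).$$
By Vitali's covering theorem, finitely many disjoint such intervals cover $[0,T]$ up to measure $\eta$. Replace $\gamma$ by a segment on each of them.

Each remaining arc can be replaced by a run of no greater length. From its first point, lying in some $P_i$, go straight to its last point in $P_i$. Unless the arc ends there, this point also lies in another polyhedron that the arc meets later, and we repeat. The total cost is at most $(1+\eta)T+W\eta\,\mathrm{Lip}(\gamma)$. Let $\eta$ tend to $0$. ∎

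**Example 1.** Let $\tau=2^{-b}$ with $b\ge3$. The planes $x=0$ and $y=0$ cut the set $\{|x|+|y|\le\tau,\ 0\le z\le1\}$ into four prisms. In the prism where $x$ and $y$ have signs $\sigma_x$ and $\sigma_y$, the current is $f=\frac12(-\sigma_y,\sigma_x,0)$. The vehicle has speed $1$, so we may take $\rho=6$. Let $s=(\tau,0,0)$ and $t=(\tau,0,1)$.

A vehicle heading straight up circles the axis with period $8\tau$ and reaches $t$ at time $1$, which is optimal. On the other hand, a step with displacement $v$ and duration $c$ satisfies $\|v-cf\|\le c$. Taking the inner product with the unit vector $e_z/\sqrt2-f$ gives
$$c\ge\sqrt2\,v_z-2\,v\cdot f\ge\sqrt2\,v_z-2\tau .$$
A run with $N$ steps therefore takes time at least $\sqrt2-2\tau N$. Every $6/5$-approximate run has more than $2^b/10$ steps.

## 3 Minimum-Time Control

The following is our main result.

**Theorem 1.** *Fix $d$. There is an algorithm, polynomial in $L$, $\rho$ and $1/\varepsilon$, which for rational $\varepsilon\in(0,1)$ either reports correctly that $\mathit{opt}=\infty$, or returns a number $A$ and a description of a run $\pi$ from $(\ell_s,s)$ to $(\ell_t,t)$ with*
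$$\mathit{cost}(\pi)\le A\le(1+\varepsilon)\,\mathit{opt}.$$
*Given $j$ in binary, the $j$-th state of $\pi$ can be computed from the description in polynomial time.*

### 3.1 The Abstract Algorithm

The algorithm rests on two results, proved in Sections 3.2 and 3.3. The first lets us move both ends of a run at a small relative cost, however many steps it has.

**Theorem 2.** *Fix $d$. From $\mathcal H$ one can compute in polynomial time a positive integer $K\le(|\mathcal H|+2)^{O(1)}$ and a set $\mathcal F$ of affine functions on $\mathbb R^d\times\mathbb R^d$ with the following property. Let $0<\delta<1/K$, and let $p=(x,y)$ and $p'=(x',y')$ satisfy*
$$|\varphi(p')-\varphi(p)|\le\delta\,|\varphi(p)|\qquad\text{for all }\varphi\in\mathcal F.\tag{3}$$
*Then there is a map $\Phi:\mathbb R^d\to\mathbb R^d$ such that $\Phi(x)=x'$, $\Phi(y)=y'$, the map $\Phi-\mathrm{id}$ is $K\delta$-Lipschitz, and $\Phi$ preserves the sign of every function in $\mathcal H$.*

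*For rational data, $\Phi$ can be evaluated in polynomial time. It is piecewise affine, and its coefficients have a common denominator of polynomial length.*

Since $\Phi$ preserves invariants and guards, applying it to the points of a run gives a run. By (1) and subadditivity, the cost grows by a factor of at most
$$\lambda=1+\rho K\delta .$$

The second result bounds the number of iterations.

**Theorem 3.** *In any dimension, if $\mathit{opt}<\infty$, there is a run of cost at most $(1+\varepsilon)\mathit{opt}$ with at most $2^{\mathrm{poly}(L,\log(1/\varepsilon))}$ steps, whose points are rational and have bit length $\mathrm{poly}(L,\log(1/\varepsilon))$.*

**Classes.** Apply Theorem 3 with $\varepsilon/4$ and pad the run with idle steps. We obtain computable, polynomially bounded integers $k$ and $B$ with the following property. If $\mathit{opt}<\infty$, there is a run $\pi^*$ with exactly $2^k$ steps and cost at most $(1+\varepsilon/4)\mathit{opt}$. Moreover, on every pair of its points, each $\varphi\in\mathcal F$ is zero or has absolute value in $[2^{-B},2^B)$. We choose $B$ so that the same holds for $(s,t)$ in any case.

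Let $m=\lceil8\rho K(k+3)/\varepsilon\rceil$ and $\delta=1/m$, so that $\lambda^{k+3}\le1+\varepsilon/4$. A *range* is the set $\{0\}$ or a set
$$\pm\bigl[\,2^a(1+j/m),\ 2^a(1+(j+1)/m)\,\bigr),\qquad -B\le a<B,\quad 0\le j<m .$$
A *class* is a nonempty set of pairs obtained by prescribing a range for every $\varphi\in\mathcal F$. Any two members of a class satisfy (3).

Classes are convex, and they are unions of faces of an arrangement of polynomially many hyperplanes in $\mathbb R^{2d}$. We can therefore list them in polynomial time, with a rational sample $(x_C,y_C)$ in each class $C$.

A triple of classes $(C_1,C_2,C)$ is *compatible* if there are points $x,y,z$ with $(x,y)\in C_1$, $(y,z)\in C_2$ and $(x,z)\in C$. Linear programming decides this and provides a witness $(x,y,z)$.

**The iteration.** If there is a step from $(\ell,x_C)$ to $(\ell',y_C)$, say of cost $c$, let $A_0(\ell,\ell',C)$ be a rational in $[c,\lambda c]$. Otherwise let it be $\infty$. For $0\le j<k$, set
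$$A_{j+1}(\ell,\ell'',C)=\min\bigl\{A_j(\ell,\ell',C_1)+A_j(\ell',\ell'',C_2)\bigr\},\tag{4}$$
where the minimum is over all locations $\ell'$ and all compatible triples $(C_1,C_2,C)$. The algorithm returns $A=\lambda^{k+1}A_k(\ell_s,\ell_t,C_{st})$, where $C_{st}$ is the class of $(s,t)$.

**Proof of Theorem 1.** We prove two claims by induction on $j$.

*Completeness.* Consider a subrun of $\pi^*$ with $2^j$ steps and cost $c$, from $(\ell,x)$ to $(\ell',y)$, and let $C$ be the class of $(x,y)$. We claim that $A_j(\ell,\ell',C)\le\lambda^2c$. For $j=0$, Theorem 2 moves the step to the sample of $C$, where it costs at most $\lambda c$. For $j>0$, the first, middle and last points of the subrun witness a compatible triple, and (4) applies.

*Soundness.* We claim that if $A_j(\ell,\ell',C)$ is finite, then for every $p\in C$ there is a run with $2^j$ steps, end locations $\ell,\ell'$ and end points $p$, whose cost is at most $\lambda^{j+1}A_j(\ell,\ell',C)$. For $j=0$, move the sample step to $p$. For $j>0$, take the witness $(x,y,z)$ of a minimizing triple in (4). Concatenate the runs for $(x,y)$ and $(y,z)$ given by induction, and apply the map of Theorem 2 that sends $(x,z)$ to $p$.

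Hence $A$ is finite exactly when $\mathit{opt}$ is. In that case soundness gives a run $\pi$ with
$$\mathit{cost}(\pi)\le A\le\lambda^{k+3}(1+\varepsilon/4)\,\mathit{opt}\le(1+\varepsilon)\,\mathit{opt}.$$

The tables have polynomially many entries, each of polynomial length. Together with the samples and witnesses, they describe $\pi$. To compute one state, we descend one branch of the recursion and apply $k+1$ maps, each determined by two stored pairs. Each map adds only polynomially many bits to the denominators. ∎

### 3.2 Computing the Deformations

We construct $\Phi$ one coordinate at a time. We first choose a direction that is not too close to any of the hyperplanes.

**Lemma 3.** *Fix $d\ge1$, and let $\mathcal H$ be a set of $n$ nonconstant affine functions on $\mathbb R^d$. One can compute a positive integer $K_0\le(n+2)^{O(1)}$ and an integer vector $e$ with last coordinate $1$ and $\|e\|\le K_0$, such that the following holds. Writing $z=(u,0)+he$, we have $\|u\|\le K_0\|z\|$, and every $f\in\mathcal H$ is a nonzero multiple of $h-g(u)$ for an affine $g$ with $\|\nabla g\|\le K_0$.*

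*Proof.* Let $J=d(n+1)$, and try $e=(j^{d-1},\dots,j,1)$ for $1\le j\le J$. Scale the gradient $a$ of $f$ so that $\|a\|_\infty=1$. Then $a\cdot e$ is a polynomial in $j$ of degree less than $d$, with a coefficient $\pm1$.

By Lagrange interpolation, this polynomial cannot have absolute value below $1/(d(J+1)^{d-1})$ at $d$ distinct integers of $[1,J]$. So each $f$ rules out at most $d-1$ values of $j$, and some value remains. We can take $K_0=2d^2(J+1)^{d-1}$. ∎

A map $X:\mathbb R^d\to\mathbb R^d$ is *tangent* to $\mathcal H$ if $\nabla f\cdot X(z)=0$ whenever $f\in\mathcal H$ and $f(z)=0$. Suppose that $X$ is also $\beta$-Lipschitz. Comparing $z$ with its nearest point on the hyperplane $f=0$ gives
$$|\nabla f\cdot X(z)|\le\beta\,|f(z)|\qquad\text{for all }z\text{ and all }f\in\mathcal H.\tag{5}$$
This inequality is trivial for constant $f$.

**Lemma 4.** *Fix $d$. One can compute $\mathcal F$ and $K$, within the bounds of Theorem 2, such that for every $\delta>0$ condition (3) yields a $K\delta$-Lipschitz map $X$, tangent to $\mathcal H$, with $X(x)=x'-x$ and $X(y)=y'-y$.*

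*Proof.* We use induction on $d$. For $d=0$ take $K=1$. For $d\ge1$, discard constant functions and apply Lemma 3. Let $\mathcal G$ be the resulting set of functions $g$. We write $u_q,h_q$ for the coordinates of a point $q$.

Apply the induction hypothesis to $\{g-\tilde g: g,\tilde g\in\mathcal G\}$, obtaining $\mathcal F'$ and $K'$. Let $\mathcal F$ consist of:

- the functions of $\mathcal F'$, evaluated at $(u_x,u_y)$;
- the functions $f(x)$ and $f(y)$, for $f\in\mathcal H$;
- the function $h_x-h_y$.

Assume (3). Induction gives a $K'\delta$-Lipschitz map $U$, tangent to all the differences $g-\tilde g$, with $U(u_q)=u_{q'}-u_q$ for $q\in\{x,y\}$. Put $\zeta_q=h_{q'}-h_q$. From (5) and (3), for $g,\tilde g\in\mathcal G$ and $q\in\{x,y\}$,
$$|\nabla g\cdot U(u)-\nabla\tilde g\cdot U(u)|\le K'\delta\,|g(u)-\tilde g(u)|,\tag{6}$$
$$|\zeta_q-\nabla g\cdot U(u_q)|\le\delta\,|h_q-g(u_q)|,\qquad|\zeta_x-\zeta_y|\le\delta\|x-y\|.\tag{7}$$

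Let $\kappa=3K_0^2K'\delta$. For $z$ with coordinates $(u,h)$, let $\zeta(z)$ be the maximum of the terms
$$\nabla g\cdot U(u)-\kappa|h-g(u)|\quad(g\in\mathcal G),\qquad\quad\zeta_q-\kappa\|z-q\|_1\quad(q\in\{x,y\}).$$
Define $X(z)=(U(u),0)+\zeta(z)e$.

At $z=q$, no term exceeds $\zeta_q$ by (7), and one term equals it. Hence $X(q)=q'-q$.

Next suppose $h=\tilde g(u)$. The term of $\tilde g$ equals $\nabla\tilde g\cdot U(u)$. By (6), no other term of the first kind exceeds it. The function $h-\tilde g(u)$ is $2K_0^2$-Lipschitz and vanishes at $z$. So, by (7),
$$\zeta_q-\nabla\tilde g\cdot U(u)\le\delta|h_q-\tilde g(u_q)|+K_0\|U(u_q)-U(u)\|\le(2K_0^2+K_0^2K')\,\delta\,\|z-q\|\le\kappa\|z-q\|_1 .$$
Thus no term of the second kind exceeds it either. Therefore $\zeta(z)=\nabla\tilde g\cdot U(u)$, which is the tangency condition.

Finally, every term is $(3K_0^2+d)\kappa$-Lipschitz, and so is their maximum. Hence $X$ is $K\delta$-Lipschitz with $K=O(dK_0^5K')$. ∎

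**Proof of Theorem 2.** Let $\Phi=\mathrm{id}+X$. Since $K\delta<1$, inequality (5) shows that signs are preserved. The map is built in $d$ stages from sums, maxima, absolute values and multiplications by constants. There are polynomially many constants, each of polynomial length. This gives the claims on evaluation and denominators. ∎

### 3.3 Bounding the Length of Runs

We now prove Theorem 3. Near a face of the arrangement, the automaton is invariant under dilation and under translation along the face. This lets us merge excursions from the face. Away from the face, fewer independent hyperplanes are relevant, and we use induction on their rank.

The *rank* of a set of hyperplanes is the dimension of the span of their normals. We begin with a standard separation bound.

**Lemma 5.** *There is $\theta\in(0,1)$, with $\log(1/\theta)$ polynomial in $L$, such that for every point $z$ and every $S\subseteq\mathcal H$:*

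*(a) if all members of $S$ are within distance $\theta$ of $z$, they have a common point;*

*(b) if they have a common point and are all within distance $\theta r$ of $z$, their intersection is within distance $r$ of $z$.*

*Proof.* Choose members of $S$ whose normals form a basis of the span, and let $Z$ be their intersection. Every $f\in S$ is constant on $Z$. By Cramer's rule there is $C=2^{\mathrm{poly}(L)}$ with the following properties:

- each of these constants is zero or has absolute value at least $1/C$;
- $\|\nabla f\|\le C$ for all $f\in S$;
- some $z_0\in Z$ satisfies $\|z-z_0\|\le C\max_{f\in S}\mathrm{dist}(z,f)$.

Take $\theta=1/(3C^3)$. In case (a) we get $|f(z_0)|\le C(\theta+C\theta)<1/C$, so $f(z_0)=0$. In case (b), $Z$ is the intersection of $S$. ∎

A *subautomaton* is obtained from $\mathcal A$ by deleting locations, edges and constraints. Its invariants may be unbounded. It is *conical* if its hyperplanes have a common point. Their intersection is then its *spine*, taken to be $\mathbb R^d$ if there are no hyperplanes, and their rank is its *rank*.

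In a conical automaton, every invariant and guard contains the spine. Each is mapped into itself by $z\mapsto a'+\alpha(z-a)$, for $a,a'$ on the spine and $\alpha\ge0$. Such a map sends runs to runs and multiplies costs by $\alpha$. Also, at a point of the spine, any walk in the location graph can be performed by switches. After removing cycles, fewer than $Q$ switches remain.

Below, to *replace* a run means to give another run with the same first and last states. The next lemma takes the role of the pruning argument of [4].

**Lemma 6.** *In a conical automaton, let $\pi$ be a concatenation of runs that start and end on the spine, each having at most $N$ steps or cost zero. Then $\pi$ can be replaced by a run of the same cost with at most $(d+1)N+(d+2)Q$ steps.*

*Proof.* Let the $j$-th run have displacement $v_j$ and cost $c_j$. By Carathéodory's theorem for cones in $\mathbb R^{d+1}$, there are $\alpha_j\ge0$, at most $d+1$ of them nonzero, such that
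$$\sum_j\alpha_j(v_j,c_j)=\sum_j(v_j,c_j).$$
We may take $\alpha_j=0$ whenever $c_j=0$, since then $v_j=0$.

Dilate the $j$-th run by $\alpha_j$, and translate it along the spine so that it starts where its predecessor now ends. The end states and the total cost are unchanged. The runs with $\alpha_j=0$ form at most $d+2$ consecutive groups. Each group consists of switches at one point and can be shortened to fewer than $Q$ steps. ∎

Fix $\eta=\varepsilon/(64d)$ and $\Lambda=\lceil W/\eta\rceil$. Let $\Gamma_k=(1+8\eta)^k$, so that $\Gamma_k\le1+\varepsilon/4$ for $k\le d$. Say that $N$ is a *bound for rank $k$* if, in every conical subautomaton of rank at most $k$, each run of cost $c$ can be replaced by one with at most $N$ steps and cost at most $\Gamma_kc$.

**Lemma 7.** *Let $N$ be a bound for rank $k\le d$, let $b>0$, and let $\pi$ be a run of cost $c$ in a subautomaton. Suppose that for each point of $\pi$, except possibly the last, the hyperplanes of the subautomaton within distance $b$ of it have a common point and rank at most $k$. Then $\pi$ can be replaced by a run of cost at most $\Gamma_kc$ with at most $(2c/b+1)(N+1)$ steps.*

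*Proof.* Cut $\pi$ greedily into blocks. A block is a maximal, possibly empty, sequence of steps of total cost at most $b/2$, followed by one more step if any remains. Every block but the last costs more than $b/2$, so there are at most $2c/b+1$ blocks.

Consider the initial sequence of a block, if it is nonempty. Let $D$ be the closed ball of radius $b$ around its first point. A constraint whose hyperplane misses $D$ is true throughout $D$ or false throughout $D$. In the first case delete it. In the second, delete the location or edge to which it belongs.

The result is conical of rank at most $k$, and it has the same runs inside $D$. By (2), the sequence lies in $D$. Replace it by a run with at most $N$ steps. The new run costs at most $\Gamma_kb/2\le b$, so it also lies in $D$, and it is valid in the given subautomaton. Keep the extra step of each block. ∎

**Lemma 8.** *For $0\le k\le d$ there is a bound $N_k$ for rank $k$ with $N_k\le Q\,(O(d\Lambda^2/\theta))^{k+1}$.*

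*Proof.* For $k=0$ the spine is $\mathbb R^d$. Apply Lemma 6 to the individual steps.

Now consider a conical subautomaton of rank $k\ge1$. Let $\bar z$ be the point of the spine nearest to $z$, and let $r(z)=\|z-\bar z\|$. If $r(z)>r_0$, the hyperplanes within distance $\theta r_0$ of $z$ have rank less than $k$. Otherwise their intersection would be the spine, contradicting Lemma 5(b).

Put $M=(2\Lambda^2/\theta+1)(N_{k-1}+1)$. Lemma 7 gives:

> (†) Let $r_0>0$. Suppose a run costs at most $\Lambda^2r_0$, and all its points, except possibly the last, satisfy $r>r_0$. Then it can be replaced by a run with at most $M$ steps, at a cost factor of at most $\Gamma_{k-1}$.

Let $\pi$ have cost $c$. If $c=0$, it consists of switches and we remove cycles. So assume $c>0$.

*The two ends.* Call a point *near* if $r\le c/\Lambda$. If $\pi$ has no near point, apply (†) with $r_0=c/\Lambda$, and we are done. Otherwise let $z$ and $z'$ be the first and last near points along $\pi$. Apply (†) to the part before $z$. If there is a part after $z'$, keep its first step and apply (†) to the rest.

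Insert the detours $z\to\bar z\to z$ and $z'\to\bar z'\to z'$, without changing location. Each of these four steps costs at most $Wc/\Lambda\le\eta c$. The *middle part*, from $\bar z$ to $\bar z'$, starts and ends on the spine and costs at most $(1+2\eta)c$.

*Cutting the middle part.* We cut it into pieces of at least one step each. End the $j$-th piece at the first state whose point $q$ satisfies $r(q)\le c_j/\Lambda$, where $c_j$ is the cost of the piece up to that state. The last state qualifies, so the pieces cover the middle part.

Let the $j$-th piece go from $p$ to $q$, and put $c_0=0$. Then
$$r(p)\le c_{j-1}/\Lambda,\qquad r(q)\le c_j/\Lambda,$$
and every intermediate point $y$ satisfies
$$r(y)>\frac{\text{cost of the piece from }p\text{ to }y}{\Lambda}.\tag{8}$$

*Attaching the pieces to the spine.* If $c_j=0$, then $p=q$ lies on the spine and we keep the piece. Otherwise let $(\ell,y)$ be the last state of the piece reached at cost at most $c_j/\Lambda$. It is not the final state. Build the following run from $\bar p$ to $\bar q$:

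1. At $\bar p$, switch from the first location of the piece to $\ell$.
2. Move straight to $y$.
3. Take the next step of the piece.
4. Follow the rest of the piece.
5. Move straight to $\bar q$.

Since $\|y-\bar p\|\le r(p)+c_j/\Lambda$, items 2 and 5 together cost at most $\eta(c_{j-1}+2c_j)$. By (8), all points in item 4, except possibly the last, satisfy $r>c_j/\Lambda^2$. So (†) applies to item 4, and the new piece has at most $Q+3+M$ steps.

*Merging.* The new pieces start and end on the spine, and they can be concatenated. The whole run now costs at most
$$\Gamma_{k-1}\bigl(1+4\eta+3\eta(1+2\eta)\bigr)c\le\Gamma_kc .$$
Applying Lemma 6 to the middle part leaves at most
$$N_k=(d+1)(Q+3+M)+(d+2)Q+2M+3$$
steps in all. This recurrence gives the stated bound. ∎

**Proof of Theorem 3.** Take a run of cost $c\le(1+\varepsilon/4)\mathit{opt}$. By Lemma 5(a), we can apply Lemma 7 with $k=d$ and $b=\theta$. We obtain a run of cost at most $(1+\varepsilon/4)^2\mathit{opt}$ with
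$$N\le(2c/\theta+1)(N_d+1)$$
steps. By Lemmas 1 and 8, $\log N$ is polynomial in $L$ and $\log(1/\varepsilon)$.

It remains to round the points. Each intermediate point lies in a polytope, namely the intersection of the invariants before and after it with the guard used, if any. Write the point as a convex combination of at most $d+1$ vertices of this polytope. Round the coefficients to nonnegative multiples of $2^{-a}$ with sum $1$.

The result is still a run, and its cost grows by at most $NW2^{\mathrm{poly}(L)-a}$. By Lemma 1, a polynomially large $a$ makes this at most $\varepsilon\,\mathit{opt}/4$. The total is at most $(1+\varepsilon)\mathit{opt}$. ∎

### 3.4 Previous Algorithms

The termination proof in [4] shows that each convex piece needs to be used only once. With travel times, that argument still gives Lemma 1, but it does not preserve near-optimality. In Example 1, every good run uses some prism exponentially often.

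The schemes of [1, 8] place points in the domain and search the resulting graph, with each graph edge representing a segment in one region. By Example 1, any such graph giving a $6/5$-approximation must have exponentially many vertices, even for four regions and $\rho=6$. In recursion (4), a single table entry represents $2^j$ segments. The relative error accumulates once per doubling, rather than once per segment.

## 4 Consequences and Limits

**Currents of arbitrary strength.** By Lemma 2, Theorem 1 applies to domains, and in particular to flow paths whose currents are bounded away from the speed of the vehicle. For stronger currents, some directions may be unavailable. We then obtain a decision procedure that tolerates a small drift and respects all obstacles exactly.

**Corollary 1.** *Fix $d$. Let the velocity sets $V_\ell$ be arbitrary nonempty rational polytopes or balls inside the unit ball. Given rationals $T>0$ and $\varepsilon\in(0,1)$, one can do one of the following in time polynomial in the input length and $1/\varepsilon$:*

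*(a) certify that the target cannot be reached within time $T$;*

*(b) describe a run to the target whose steps, with displacements $v_j$ in locations $\ell_j$, admit durations $\tau_j\ge0$ such that*
$$\sum_j\tau_j\le(1+\varepsilon)T,\qquad\sum_j\mathrm{dist}(v_j,\tau_jV_{\ell_j})\le2\varepsilon T .$$

*Proof.* Let $F_\ell(v)=\min_{\tau\ge0}\bigl(\tau+\mathrm{dist}(v,\tau V_\ell)/\varepsilon\bigr)$. This is a cost function with $\|v\|\le F_\ell(v)\le\|v\|/\varepsilon$. It can be evaluated to the required precision by a grid search over $\tau\in[0,\|v\|/\varepsilon]$.

Apply Theorem 1 with $\rho=1/\varepsilon$. Since $F_\ell\le1$ on $V_\ell$, reaching the target within time $T$ implies $\mathit{opt}\le T$. So $A>(1+\varepsilon)T$ certifies (a). Otherwise, the minimizing durations give (b). ∎

**Arbitrary dimension and precision.** Theorem 3 also gives an upper bound when the dimension is part of the input.

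**Corollary 2.** *For velocity sets that are polytopes or balls with the origin in their interior, $\mathit{opt}$ can be approximated within a factor $1+\varepsilon$ in space polynomial in $L$ and $\log(1/\varepsilon)$.*

*Proof.* By Theorem 3, it suffices to minimize over runs with $2^k$ steps and points of polynomial length, where $k$ is polynomial. Enumerate the middle state and recurse on both halves. The recursion has depth $k$. Step costs are evaluated to polynomially many binary digits. ∎

**The exact problem.** For automata, approximation is unavoidable. The proof uses the familiar device of simulating a machine at shrinking scales [3, 5].

**Theorem 4.** *Deciding whether $\mathit{opt}\le T$ is $\Pi^0_1$-complete, already for $d=4$, polytope velocity sets and bounded anisotropy.*

*Proof.* By Theorem 1, $\mathit{opt}>T$ is semi-decidable. For hardness, take a deterministic two-counter machine that starts with zero counters and whose first instruction is an increment.

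Use variables $\sigma,x,y,u\in[0,1]$. Counter values $(a,b)$ are encoded by $x=2^{-a}\sigma$, $y=2^{-b}\sigma$ and $u=0$. A variable $v$ is multiplied by $c/16$, for $c\in\{\frac12,1,2\}$, using two locations. The first has intended direction $e_u/4-e_v$ and is left when $v=0$. The second has intended direction $ce_v/4-e_u$ and is left when $u=0$.

An instruction treats $\sigma$, $x$ and $y$ in turn. It uses $c=1$, except that $c=\frac12$ increments a counter and $c=2$ decrements it. The branches of a zero test are selected by the guards $x=\sigma$ and $x\le\sigma/2$, or their analogues for $y$.

Let $\Sigma$ denote the sum of the coordinates. Scale each intended direction $D$ so that $\Sigma(D)=-1$. The velocity set of its location is the convex hull of $D$ and the cube $[-\frac18,\frac18]^4$. The halting location and the target location have just the cube. The target location can be entered from everywhere and cannot be left. Set $s=(1,1,1,0)$, $t=0$ and $T=3$.

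Call $F_\ell(v)+\Sigma(v)$ the *excess* of a step with displacement $v$. The cost of a run from $s$ to $t$ is $3$ plus its total excess. In a simulation location, a displacement of cost $\alpha+\beta$ can be written as $\alpha D+\beta v'$, with $\alpha,\beta\ge0$ and $v'$ in the cube. Its excess is at least $\beta/2$, and therefore at least twice its distance from the ray of $D$. In the other two locations, the excess is at least $|\Sigma(v)|$.

If the machine runs forever, simulate $n$ instructions with zero excess and then move straight to the origin. The excess tends to $0$ as $n$ grows, so $\mathit{opt}=3$.

Suppose instead that the machine halts, and consider a sequence of runs whose excess tends to $0$. We claim that they eventually follow the locations of the exact simulation, with entry points converging to the exact ones. We argue by induction along the finite simulation.

In the current location, the net displacement is within $o(1)$ of the intended ray. Two of $\sigma,x,y$ thus stay bounded away from $0$, so leaving for the target location would incur an excess bounded away from $0$. The run therefore leaves by a simulation edge. Its guard determines the displacement up to $o(1)$. The two guards of a test are closed and disjoint where $\sigma>0$, so the correct branch is taken. This proves the claim.

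The halting location is then entered with $\Sigma$ bounded away from $0$, and the remaining excess is at least $\Sigma$. This is a contradiction, so $\mathit{opt}>3$. ∎

## 5 Conclusions

We gave a polynomial approximation scheme for minimum-time paths through anisotropic regions and flows in every fixed dimension. It also covers reset-free hybrid automata, where the exact problem is undecidable. The number of iterations is bounded by merging repeated excursions from a convex face.

The exponent of the running time grows quickly with the dimension, and we have not implemented the scheme. Theorem 4 uses locations and four variables. It does not determine the complexity of the exact three-dimensional flow path problem of Reif and Sun, which we leave open.
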